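\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\ball}{\mathsf B}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{$\Bad(\CC,\LL)$ is empty or hyperplane absolute winning}
\author{Claude}
\date{Autonomous unpublished manuscript}

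\begin{abstract}
Nesharim and Simmons proved that $\Bad(s,t)$ is hyperplane absolute winning. We replace the weights by any decreasing sequence of convex bodies in $\R^m$, and we impose any nested sequence of homogeneous congruence conditions on the approximating rationals. We show that the resulting set of badly approximable points is hyperplane absolute winning unless Minkowski's theorem forces it to be empty. This proves the genuine mixed Schmidt conjecture of Badziahin, Levesley and Velani. We also treat mixed weights for matrices, and determine how large the approximation constants can be kept in a countable intersection of translates.
\end{abstract}
\maketitle

\section{Statement of results}

Fix $m\geq1$. Let $\CC=(C_q)_{q\in\N}$ be a sequence of symmetric convex bodies in $\R^m$, and let $\LL=(L_q)_{q\in\N}$ be a sequence of finite index subgroups of $\Z^{m+1}$, with
\[
C_1\supseteq C_2\supseteq\cdots\qquad\text{and}\qquad L_1\supseteq L_2\supseteq\cdots.
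\]
We define $\Bad(\CC,\LL)$ to be the set of $x\in\R^m$ for which there exists $c>0$ such that
\[
qx+p\notin cC_q\quad\text{whenever $q\in\N$ and $(p,q)\in L_q$.}
\]
Taking $L_q=\Z^3$ and $C_q=[-q^{-s},q^{-s}]\times[-q^{-t},q^{-t}]$, where $s,t\ge0$ and $s+t=1$, gives the set $\Bad(s,t)$ of Schmidt's conjecture. After that conjecture was settled in \cite{BPV}, An \cite{An} showed that $\Bad(s,t)$ is winning, and Nesharim and Simmons \cite{NS} showed that it is hyperplane absolute winning (HAW) in the sense of \cite{BFKRW}. The HAW property was extended to weighted vectors in every dimension by Beresnevich, Nesharim and Yang \cite{BNY}, and to weighted matrices by Wu \cite{Wu}. Kleinbock and Neckrasov \cite{KN} obtained full Hausdorff dimension when the powers are replaced by quasimultiplicative functions. None of these results involves congruence conditions.

We prove the following theorem, in which nothing is assumed about $\CC$ and $\LL$ beyond monotonicity.

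\begin{theorem}\label{main}
The set $\Bad(\CC,\LL)$ is hyperplane absolute winning if
\begin{equation}\label{volume}
\sup_{q\in\N}\frac{q\vol(C_q)}{[\Z^{m+1}:L_q]}<\infty,
\end{equation}
and it is empty otherwise.
\end{theorem}

Our main application is to mixed approximation. Let $\DD$ be a sequence of integers $1=D_0<D_1<\cdots$, each dividing the next, and put $|q|_\DD=\inf\{1/D_k: D_k\mid q\}$. For $w=(w_0,\dots,w_m)$ with $w_i\geq0$ and $\sum w_i=1$, let
\[
\Bad_\DD(w)=\Big\{x\in\R^m:\inf_{q\in\N}\max\big(q^{w_0}|q|_\DD,\,q^{w_1}\|qx_1\|,\dots,q^{w_m}\|qx_m\|\big)>0\Big\},
\]
where $\|\cdot\|$ denotes distance to $\Z$. (Terms of weight zero can be omitted without changing the set, since they can be made small by passing to a bounded multiple of $q$.) For $m=1$, intersections of these sets were studied by Badziahin, Levesley and Velani \cite{BLV}, and Li \cite{Li} proved that the sets are winning. For $m=2$, the \emph{genuine mixed Schmidt conjecture} \cite[\S4, Conjectures 1 and 2]{BLV} predicts that any two of them meet, and more generally that countable intersections have dimension $2$. To our knowledge it has remained open.

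\begin{corollary}\label{mixed}
For all $m$, $\DD$ and $w$, the set $\Bad_\DD(w)$ is HAW. Consequently, for any sequences $(\DD_k)$ and $(w^{(k)})$ and any $C^1$ diffeomorphisms $f_k$ of $\R^m$, the set $\bigcap_k f_k(\Bad_{\DD_k}(w^{(k)}))$ has full dimension in $\R^m$, and in every hyperplane diffuse set which is the support of an Ahlfors regular measure.
\end{corollary}

\begin{proof}
Let $D(q)$ be the least term of $\DD$ which is at least $q^{w_0}$. Then $C_q=\prod_{i\geq 1}[-q^{-w_i},q^{-w_i}]$ and $L_q=\Z^m\times D(q)\Z$ satisfy \eqref{volume}. If $D(q)\nmid q$ then $q^{w_0}|q|_\DD>1$, so $\Bad(\CC,\LL)\subseteq\Bad_\DD(w)$. The second assertion follows from \cite[Proposition 2.3, Theorems 4.7 and 5.3]{BFKRW}.
\end{proof}

Our estimates are uniform in the weights, and they also apply to $m\times n$ matrices. A \emph{mixed weight} is a triple $\mathbf w=(w,r,s)\in\R\times\R^m\times\R^n$ with $r_i\geq0$, $s_j\geq w\geq0$ and $\sum s_j=nw+\sum r_i=1$. For a matrix $X$ with rows $X_i$, put
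\[
c_{\mathbf w,\DD}(X)=\inf_{T\geq1}\ \inf_{q\in\Z^n\setminus\{0\}}\ \max_{i,j}\big(T^w|q_j|_\DD,\ T^{r_i}\|X_iq\|,\ T^{-s_j}|q_j|\big).
\]

\begin{theorem}\label{matrices}
Let $m,n\geq1$ and $\epsilon_1,\epsilon_2,\ldots\in(0,1]$. The following are equivalent.
\begin{itemize}
\item[(a)] $\sum_k\epsilon_k^\theta<\infty$ for every $\theta>0$.
\item[(b)] For all mixed weights $\mathbf w_k$, sequences $\DD_k$ and $m\times n$ matrices $Y_k$, the set
\[
\Big\{X:\inf_k\ \epsilon_k^{-1}c_{\mathbf w_k,\DD_k}(X+Y_k)>0\Big\}
\]
is HAW.
\end{itemize}
\end{theorem}

In particular each set $\{c_{\mathbf w,\DD}>0\}$ is HAW. The case $w=0$ of this last statement is Wu's theorem, which we do not use.

\begin{remark}
The subgroups in Theorem \ref{main} must be nested. Take $m=1$ and $C_q=[-1,1]$, and let $L_q$ be $\Z\times q\Z$ if $q=2^a3^b$ and $\Z\times2q\Z$ otherwise. Then \eqref{volume} holds, and $\Bad(\CC,\LL)=\{x:\inf\|2^a3^bx\|>0\}$. This set contains $1/5$, but it is countable by Furstenberg's theorem \cite{Fu}.
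\end{remark}

\begin{remark}
Our proof that (b) implies (a) uses the translations $Y_k$. We do not know whether (a) can be weakened when all $Y_k$ are zero.
\end{remark}

\section{Preliminaries}

From \cite{BNY} we take the reduction to fractal measures and the idea of applying quantitative nondivergence to auxiliary lattices. The induction in Lemma \ref{avoid} is of the kind introduced by Peres and Schlag \cite{PS}. The main lemma (Lemma \ref{mainlemma}) treats a single system of inequalities, with no reference to a flow. This is what allows the body and the lattice to change from one scale to the next.

Put $d=m+n$ and write $\R^d=\R^m\oplus\R^n$. We use $|\cdot|$ for Euclidean norms of vectors and multivectors, and for operator norms. The space of $m\times n$ matrices carries the Euclidean metric, $\ball(X,r)$ is a closed ball, and $E^{(r)}$ is the union of the closed balls of radius $r$ centered in $E$. For a lattice $\Lambda$, we write $\Lambda^*$ for its dual and $\lambda(\Lambda)$ for the length of its shortest nonzero vector.

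\subsection{Winning sets and measures}
Call a nonzero compactly supported measure $\mu$ \emph{admissible} if it is Ahlfors regular and absolutely decaying. This means that there are $a,r_1>0$ and $0<\delta\leq1$ such that
\[
\mu(\ball(X,r))\asymp r^a\quad\text{and}\quad\mu(\ball(X,r)\cap H^{(\epsilon r)})\lesssim\epsilon^\delta\mu(\ball(X,r))
\]
for all $X$ in the support, $r\leq r_1$, $\epsilon>0$ and affine hyperplanes $H$. We use the hyperplane absolute game only through the following criterion.

\begin{lemma}[{\cite[Proposition 11]{BNY}}]\label{criterion}
A Borel set is HAW if and only if it meets the support of every admissible measure.
\end{lemma}

Fix an admissible measure $\mu$ on the space of matrices, with support $\KK$. Implied constants may depend on $\mu$ and $d$. Put $r_0=3^{-d-2}\min(r_1,1)$. A \emph{$\mu$-ball} is a ball centered in $\KK$ of radius at most $r_0$.

\begin{lemma}\label{nondiv}
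There exists $\alpha>0$ with the following property. Let $X\mapsto h(X)\in\mathrm{SL}_d(\R)$ have affine entries, and let $\ball$ be a ball centered in $\KK$ of radius at most $2r_0$. Suppose that for every nonzero proper rational subspace $W$, the covolume of $h(X)(W\cap\Z^d)$ is at least $\kappa>0$ for some $X\in\ball$. Then for all $\epsilon>0$,
\[
\mu\{X\in\ball:\lambda(h(X)\Z^d)<\epsilon\}\lesssim_\kappa\epsilon^\alpha\mu(\ball).
\]
\end{lemma}

\begin{proof}
This is the conclusion of \cite[Theorem 4.3]{KLW}. Its hypotheses are that $\mu$ is doubling, that the covolume functions are $(C,\alpha)$-good for $\mu$ on $3^d\ball$, and that their suprema over $\ball\cap\KK$ are bounded below. The covolume functions are norms of polynomial maps of degree at most $d$. So it suffices to prove that for such a map $f$ and a ball $\ball'$ centered in $\KK$ of radius at most $r_1/2$,
\[
\mu\big\{X\in\ball':|f(X)|<\epsilon\sup\nolimits_{\ball'}|f|\big\}\lesssim\epsilon^\alpha\mu(\ball').
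\]
We recall the argument (cf.\ \cite[\S7]{KLW}), which is by induction on the degree.

Assume that $f$ is scalar, and rescale so that $\ball'$ has radius $1$ and $\sup_{\ball'}|f|=1$. If $|\nabla f|\leq1/4$ on $\ball'$, then $|f|\geq1/2$ there and we are done. Otherwise, by induction, the set where $|\nabla f|<\epsilon^{1/4}$ has relative measure at most a constant times a power of $\epsilon$. Cover the remaining points of $\KK\cap\ball'\cap\{|f|<\epsilon\}$ by boundedly overlapping balls of radius $\epsilon^{1/2}$ centered at such points. By Taylor's formula, in each of these balls $\{|f|<\epsilon\}$ lies within $O(\epsilon^{3/4})$ of a hyperplane, so it has relative measure $O(\epsilon^{\delta/4})$.
\end{proof}

\subsection{Avoiding sets at many scales}

\begin{definition}
Let $\gamma,\rho>0$. Consider countable covers of $E\cap\KK$ by Borel sets $E_k$, together with numbers $R_k\geq1$ and $b_k\geq0$ such that
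\[
\mu(E_k\cap\ball)\leq b_k\,\mu(\ball)\quad\text{for every $\mu$-ball $\ball$ of radius at least }\min(R_k\rho,r_0).
\]
The infimum of $\sum_kb_kR_k^\gamma$ over all such data is denoted $\cost_\gamma(E,\rho)$.
\end{definition}

The cost is countably subadditive in $E$ and nonincreasing in $\rho$.

\begin{lemma}\label{avoid}
For each $\gamma>0$ there exists $b>0$ with the following property. If $O_0,O_1,\dots$ are open sets and
\[
\cost_\gamma\Big(O_j^{(2^{-j})}\setminus\bigcup_{i<j}O_i,\ 2^{-j}\Big)<b\quad\text{for all }j\geq0,
\]
then $\KK\not\subseteq\bigcup_jO_j$.
\end{lemma}

\begin{proof}
After discarding a null set and reindexing, the dyadic cubes of \cite[Theorem 11]{Ch} give nested finite partitions $\PP_0,\PP_1,\dots$ of $\KK$ such that each cell of $\PP_j$ lies in a $\mu$-ball of radius $2^{-j}r_0$ and has measure comparable to that of the ball. Put $S_j=\KK$ for $j<0$. For $j\geq0$, obtain $S_j$ from $S_{j-1}$ by deleting the cells of $\PP_j$ which meet $O_j$. We show by induction that $\mu(S_j)\geq2^{-\gamma}\mu(S_{j-1})$.

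The set $S_{j-1}\setminus S_j$ is contained in the set whose cost is assumed small. Choose a cover with $\sum b_kR_k^\gamma<b$. For a given $k$ let $l=\lceil\log_2(R_k/r_0)\rceil\geq1$. Then $S_{j-l}$ is a union of cells of $\PP_{\max(j-l,0)}$, whose balls have radius at least $\min(R_k2^{-j},r_0)$. By the induction hypothesis,
\[
\mu(E_k\cap S_{j-1})\leq\mu(E_k\cap S_{j-l})\lesssim b_k\mu(S_{j-l})\leq b_k2^{\gamma l}\mu(S_{j-1})\lesssim_\gamma b_kR_k^\gamma\mu(S_{j-1}).
\]
Summing over $k$ completes the induction if $b$ is small. Thus no finite union of the $O_j$ covers the compact set $\KK$.
\end{proof}

\subsection{The main lemma}
For an $m\times n$ matrix $X$ let $u(X)(y,z)=(y+Xz,z)$.

\begin{definition}
Let $D\geq1$, and let $A$ and $B$ be symmetric matrices of sizes $m$ and $n$ with all eigenvalues at least $1$. Let $\Lambda_0\subset\R^d$ be a unimodular lattice such that $\Lambda_0\cap\R^m$ and $\Lambda_0^*\cap\R^n$ are finite index subgroups of $A\Z^m$ and $B\Z^n$ respectively. We call the map
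\[
\Lambda(X)=u(DAXB)\Lambda_0
\]
a \emph{test}. Its \emph{scale} is $\rho=(D|A||B|)^{-1}$, its \emph{level} is $\lfloor\log_2(1/\rho)\rfloor$, and its \emph{depth} is $M=\min(|A|,|B|)$.
\end{definition}

Fix unit vectors $e\in\R^m$ and $e'\in\R^n$ with $Ae=|A|e$ and $Be'=|B|e'$. The groups $\Lambda(X)\cap\R^m$ and $\Lambda(X)^*\cap\R^n$ do not depend on $X$, and their nonzero vectors have length at least $1$. Since $\Lambda(X+H)=u(DAHB)\Lambda(X)$, a test of level $j$ satisfies
\begin{equation}\label{thicken}
\{X:\lambda(\Lambda(X))<\epsilon\}^{(2^{-j})}\subseteq\{X:\lambda(\Lambda(X))<3\epsilon\}.
\end{equation}

For a subspace $W$ spanned by vectors of $\Lambda_0$, put $W(X)=u(DAXB)W$, and let $f_W(X)$ be the covolume of $\Lambda(X)\cap W(X)$. Call $W$ \emph{moving} if it neither contains nor is contained in $\R^m$. The \emph{room} of a ball $\ball$ is
\[
\inf_{W\text{ moving}}\ \sup_{X\in\ball}f_W(X).
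\]
These notions are self-dual. After exchanging the two summands of $\R^d$, the lattices $\Lambda(X)^*$ form a test in the variable $-X^{\mathrm T}$, with $A$ and $B$ exchanged. The covolume of $\Lambda(X)^*\cap W(X)^\perp$ is again $f_W(X)$, and $W^\perp$ is moving exactly when $W$ is. In particular $f_W\geq1$ when $W$ is not moving, because then $f_W$ is the covolume of a subgroup of $A\Z^m$ or of $B\Z^n$.

We record two elementary facts.
\begin{itemize}
\item[(F1)] If $W\not\subseteq\R^m$ and $R\geq1$, then either $f_W(X)\gtrsim R$, or $\Lambda(X)\cap W(X)$ contains a vector outside $\R^m$ of length at most $R$.
\item[(F2)] If $v\in\R^m$ and $v'\in\R^n$ are unit vectors, then $u(t\,vv'^{\mathrm T})$ multiplies volume on a subspace $V$ by at least $|t|\,|\pi_Vv'|\,|\pi_{V^\perp}v|$, where $\pi$ denotes orthogonal projection.
\end{itemize}
For (F1), if there is no such vector then all successive minima are at least $1$ and the last exceeds $R$, so Minkowski's second theorem applies. For (F2), choose an orthonormal basis of $V$ in which all vectors but the first are orthogonal to $v'$. Those vectors are fixed, and the image of the first has distance $|t|\,|\pi_Vv'|\,|\pi_{V^\perp}v|$ from $V$.

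\begin{lemma}\label{mainlemma}
Put $\theta=\alpha/(8d^2)$. Let $\kappa>0$, $k_0\geq2d^2+4d+3$ and $0<\gamma\leq\theta/k_0$. Consider a test of scale $\rho$ and depth $M$, and let $1\leq N\leq M$. Let $\Omega$ be a Borel set such that $\ball(X,\min(\rho N^{k_0},r_0))$ has room at least $\kappa N$ for every $X\in\Omega$. Then for $0<\epsilon\leq1/2$,
\[
\cost_\gamma\big(\{X\in\Omega:\lambda(\Lambda(X))<\epsilon\},\rho\big)\lesssim_\kappa\epsilon^\theta,
\]
with a constant independent of the test and of $N$.
\end{lemma}

\begin{proof}
For $R>1$, call $X$ \emph{$R$-regular} if
\begin{itemize}
\item[(i)] every $(y,z)\in\Lambda(X)$ of length at most $R$ with $z\neq0$ has $|z\cdot e'|>R^{-2d}$, and
\item[(ii)] every $(y,z)\in\Lambda(X)^*$ of length at most $R$ with $y\neq0$ has $|y\cdot e|>R^{-2d}$.
\end{itemize}

\begin{claim}\label{regroom}
If $X$ is $R$-regular, then $\ball(X,\rho R^{k_0})$ has room $\gtrsim R$.
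\end{claim}

\begin{proof}
Let $W$ be moving. By (i) we have $\lambda(\Lambda(X))\geq R^{-2d}$, so $f_W(X)\gtrsim R^{-2d^2}$. Apply (F1) and its dual. Either $f_W(X)\gtrsim R$ and we are done, or $W(X)$ contains a vector as in (i) and $W(X)^\perp$ contains a vector as in (ii). In the latter case $|\pi_{W(X)}e'|$ and $|\pi_{W(X)^\perp}e|$ are at least $R^{-2d-1}$. Since $DA(\rho\,ee'^{\mathrm T})B=ee'^{\mathrm T}$, (F2) gives
\[
f_W(X+\rho R^{k_0}ee'^{\mathrm T})\gtrsim R^{k_0-2d^2-4d-2}\geq R.\qedhere
\]
\end{proof}

\begin{claim}\label{roomreg}
Let $1<R^{2d}\leq M$. If $\ball$ is centered in $\KK$, has radius at most $2r_0$ and has room $\gtrsim_\kappa R^{2d}$, then the points of $\ball$ which are not $R$-regular have measure $\lesssim_\kappa R^{-\alpha/(2d)}\mu(\ball)$.
\end{claim}

\begin{proof}
By duality it suffices to consider (i). Choose a reduced basis $b_1,\dots,b_m$ of $\Lambda_0\cap\R^m$, so that $|b_i|\geq1$ and $|\sum y_ib_i|\asymp\sum|y_i||b_i|$ for all real $y_i$. Define $S$ on $\R^m$ by
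\[
Sb_i=b_i/\min(|b_i|,R^2).
\]
Let $S'$ act on $\R^n$ as multiplication by $R^{-2}$ on $e'^\perp$ and by $R^{2(n-1)}/\det S$ on $e'$. The last number lies in $[1,R^{2d-2}]$. Then $g=\diag(S,S')$ has determinant $1$, and $|g^{-1}|\lesssim R^2$.

We check the hypothesis of Lemma \ref{nondiv} for the lattices $g\Lambda(X)$.
\begin{itemize}
\item If $W\subseteq\R^m$, the covolume is $\gtrsim1$, since $\lambda(S(\Lambda_0\cap\R^m))\gtrsim1$.
\item If $W\supseteq\R^m$, the covolume equals that of a subgroup of $S'^{-1}B\Z^n$, by duality. The matrix $S'^{-1}B$ is symmetric with eigenvalues at least $1$, because $R^{2d}\leq|B|$. So the covolume is at least $1$.
\item If $W$ is moving, the covolume is $\gtrsim R^{-2d}f_W(X)$, which is $\gtrsim_\kappa1$ somewhere on $\ball$.
\end{itemize}
It therefore suffices to show that $\lambda(g\Lambda(X))\lesssim R^{-1/(2m)}$ whenever (i) fails.

Let $(y,z)$ violate (i), and write $y=\sum y_ib_i$. Then $|S'z|\lesssim R^{-1}$ and $|y_i||b_i|\lesssim R$. By Dirichlet's theorem there is an integer $1\leq k\leq R^{1/2}$ with $\|ky_i\|\leq R^{-1/(2m)}$ for all $i$. For each $i$ with $|b_i|\leq R^2$, subtract from $k(y,z)$ the vector $b_i$ multiplied by the integer nearest to $ky_i$. The result is a vector of $\Lambda(X)$, and it is nonzero since $z\neq0$. In its image under $g$, those $b_i$ contribute $O(R^{-1/(2m)})$, while the other $b_i$ and the second component contribute $O(R^{-1/2})$.
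\end{proof}

Now put $N_0=N$ and $N_{l+1}=N_l^{1/(2d)}$, and let $l_*$ be the first index with $N_{l_*}\leq1/\epsilon$. Let $\Omega_0=\Omega$, and for $1\leq l\leq l_*$ let $\Omega_l$ be the set of $N_l$-regular points of $\Omega$. The set in the lemma is covered by
\[
E_l=\Omega_l\setminus\Omega_{l+1}\quad(l<l_*)\qquad\text{and}\qquad E_{l_*}=\{X\in\Omega_{l_*}:\lambda(\Lambda(X))<\epsilon\}.
\]
Suppose that a $\mu$-ball $\ball$ of radius at least $\min(\rho N_l^{k_0},r_0)$ meets $\Omega_l$. Then $2\ball$ has room $\gtrsim_\kappa N_l$. This follows from the hypothesis if $l=0$ or the radius is $r_0$, and from Claim \ref{regroom} otherwise. For $l<l_*$, Claim \ref{roomreg} with $R=N_{l+1}$ gives $\mu(E_l\cap\ball)\lesssim_\kappa N_l^{-2\theta}\mu(\ball)$. For $l=l_*$, Lemma \ref{nondiv} gives $\mu(E_l\cap\ball)\lesssim_\kappa\epsilon^\alpha\mu(\ball)$. Since $k_0\gamma\leq\theta$, the cost is
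\[
\lesssim_\kappa\sum_{l<l_*}N_l^{-\theta}+\epsilon^{\alpha-\theta}\lesssim\epsilon^\theta.\qedhere
\]
\end{proof}

The next lemma provides room on large balls.

\begin{lemma}\label{large}
Suppose that a test satisfies $\Lambda_0^*\cap\R^n=B\Z^n$. If $W$ is moving and $\dim W\leq m$, then the supremum of $f_W$ over any ball of radius $r_0/D$ is $\gtrsim M$.
\end{lemma}

\begin{proof}
Let $X$ be the center. The projection of $\Lambda(X)$ to $\R^n$ is $B^{-1}\Z^n$. Hence $\Lambda(X)\cap W(X)$ has a basis
\[
(Ap_1,0),\dots,(Ap_k,0),\ (y_1,B^{-1}q_1),\dots,(y_l,B^{-1}q_l),
\]
where the $p_i\in\Z^m$ are independent, the $q_j\in\Z^n$ are independent, $l\geq1$ and $k+l\leq m$. Choose a subspace $V\subseteq\R^m$ of dimension $k+l$ which contains $e$ and the $p_i$. Let $H$ map the span of the $q_j$ isometrically onto the orthogonal complement of the $p_i$ in $V$, and let it vanish on the orthogonal complement of the $q_j$.

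Replacing $X$ by $X+tH/D$ adds $tAHq_j$ to $y_j$. The exterior product of the basis becomes a polynomial in $t$ with leading coefficient
\[
Ap_1\wedge\dots\wedge Ap_k\wedge AHq_1\wedge\dots\wedge AHq_l.
\]
As $e\in V$, the map $A$ multiplies volume on $V$ by at least $|A|$. So this coefficient has norm at least $|A|\,|p_1\wedge\dots\wedge p_k|\,|q_1\wedge\dots\wedge q_l|\geq M$. The polynomial therefore has norm $\gtrsim M$ at some $|t|\leq r_0/\sqrt d$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $n=1$. Dilating all the bodies by one factor, we may assume that $C_1$ lies in the unit ball.

Suppose first that \eqref{volume} fails, and let $x\in\R^m$ and $0<c<1$. For some $Q\in\N$, the convex body $\{(p,q):|q|\leq Q,\ qx+p\in cC_Q\}$ has volume greater than $2^{d}[\Z^{d}:L_Q]$. By Minkowski's theorem it contains a nonzero $(p,q)\in L_Q$. Since $c<1$ we have $q\neq0$, and we may take $1\leq q\leq Q$. By monotonicity $(p,q)\in L_q$ and $qx+p\in cC_q$. Thus $\Bad(\CC,\LL)$ is empty.

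Now assume \eqref{volume}. The set $\Bad(\CC,\LL)$ is Borel, so by Lemma \ref{criterion} it suffices to show that it meets the support $\KK$ of a given admissible measure $\mu$. Put
\[
\sigma=\frac{\delta}{8d},\qquad k_0=\frac{4d^2}{\sigma},\qquad\gamma=\min\Big(\frac{\theta}{k_0},\frac{\delta}{16m}\Big).
\]
We will choose a small $\epsilon>0$ and then a large $J$. Implied constants may now depend on $\CC$ and $\LL$, but not on $\epsilon$ or $J$.

\subsection*{The tests}
Let $\ell(q)=\lfloor\log_2(\vol C_1/\vol C_q)\rfloor$. For each value $\ell$ of this function, let $C$ be the first body $C_q$ with $\ell(q)=\ell$. By John's theorem there is a positive definite symmetric matrix $A_\ell$ with
\[
\ball(0,J)\subseteq A_\ell C\subseteq\ball(0,\sqrt mJ).
\]
Its eigenvalues are at least $J$, and $\det A_\ell\asymp J^m2^\ell$. Moreover $J/|A_\ell|$ is comparable to the inradius of $C$, so $|A_{\ell'}|\gtrsim|A_\ell|$ for $\ell'\geq\ell$.

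To each value $(\ell,L)$ of the pair $(\ell(q),L_q)$ we attach the lattices
\begin{equation}\label{test}
\Lambda(x)=\{(A(qx+p),\,q/Q):(p,q)\in L\},
\end{equation}
where $A=A_\ell$, $P=[\Z^d:L]$ and $Q=P\det A$. The last coordinates of the vectors of $L$ form a group $D\Z$ with $D\mid P$. Put $B=Q/D\geq\det A$. Then \eqref{test} is a test with $\Lambda_0^*\cap\R^n=B\Z$. Its depth is $M=|A|\geq J$ and its scale is $\rho=1/(MQ)$. The number $2^\ell P$ at least doubles whenever the pair changes, so there are $O(1)$ tests of each level.

It suffices to find $x\in\KK$ with $\lambda(\Lambda(x))\geq\epsilon$ for all these tests. Indeed, suppose that $(p,q)\in L_q$ and $qx+p\in cC_q$, and consider the test attached to $(\ell(q),L_q)$. By \eqref{volume} we have $q\lesssim2^\ell P\asymp J^{-m}Q$. Hence $\epsilon\leq\lambda(\Lambda(x))\lesssim cJ+J^{-m}$. If $J$ is large in terms of $\epsilon$, this bounds $c$ from below.

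\subsection*{Two families of auxiliary sets}
The following open sets will account for the rational points of small height, for all tests at once.

For each $\ell$, write $M=|A_\ell|$ and $N=M^\sigma$, and let $e$ be the chosen top eigenvector of $A_\ell$. Let $G'_\ell$ be the union of the slabs
\[
\{x:|e\cdot(x+p/q)|<2N/M\},\qquad (p,q)\in\Z^d,\quad 1\leq q\leq N^2,\quad|p|\leq N^3.
\]
We assign to $G'_\ell$ the level $\lfloor\log_2M\rfloor$.

Next, let $h$ be an integer with $2^h>J^{2\sigma}$. The span of the vectors of $L_q$ of length at most $2^h$ decreases as $q$ increases. If it is ever a proper subspace of $\R^d$, let $V_h$ be a linear hyperplane containing the first proper span, and hence all of them. Put
\[
G_h=\{x:\dist((-x,1),V_h)<2^{-h/3}\}.
\]
If the span is never proper, put $G_h=\emptyset$. We assign to $G_h$ the level $h$.

If $G$ is an auxiliary set of level $j$, then $\mu(G^{(2^{-j})})\lesssim2^{-\delta j/3}$. For $G'_\ell$ the measure is $\lesssim N^{3d}(N/M)^\delta\leq M^{-\delta/2}$. For $G_h$, the part of the thickening inside the bounded set $\KK$ lies within $O(2^{-h/3})$ of an affine hyperplane. Using the cover by one set with $R=2^j$, we get
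\[
\cost_\gamma(G^{(2^{-j})},2^{-j})\lesssim2^{-\delta j/4}.
\]
Since $|A_\ell|\gtrsim J2^{\ell/m}$ and $2^h>J^{2\sigma}$, the sum of these costs over all auxiliary sets tends to $0$ as $J\to\infty$.

\subsection*{The cost of one test}
Fix a test \eqref{test} of level $j$. Put $N=M^\sigma$ and
\[
F=\{x:|A(qx+p)|\leq N\text{ for some }(p,q)\in L\text{ with }0<q\leq QM^{-4m}\}.
\]

\begin{claim}\label{outsideF}
If $x\notin F$, then $\ball(x,\min(\rho N^{k_0},r_0))$ has room $\gtrsim N$.
\end{claim}

\begin{proof}
Moving subspaces have dimension at most $m$, so Lemma \ref{large} handles the radius $r_0$. Consider the radius $\rho N^{k_0}=\rho M^{4d^2}$, and let $W$ be moving.

Every $(y,z)\in\Lambda(x)$ of length at most $N$ with $z\neq0$ has $|z|>M^{-4m}$. In particular $\lambda(\Lambda(x))\geq M^{-4m}$ and $f_W(x)\gtrsim M^{-4m^2}$. By (F1), we may assume that $W(x)$ contains such a vector, so that $|\pi_{W(x)}e'|\geq M^{-4m-1}$. Let $\nu$ be a unit vector orthogonal to $W(x)$, and let $\nu'$ be its component in $\R^m$. Then $v=\nu'/|\nu'|$ satisfies
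\[
|\pi_{W(x)^\perp}v|\geq|\nu'|=\dist(e',\R\nu)\geq|\pi_{W(x)}e'|\geq M^{-4m-1}.
\]
With $t=M^{4m^2+8m+3}$, (F2) gives $f_W(x+tA^{-1}v/Q)\gtrsim M\geq N$. The displacement has length at most $t/Q=\rho M^{4d^2}$.
\end{proof}

\begin{claim}\label{insideF}
Let $F'$ be the part of $F$ outside the auxiliary sets of level less than $j$. If $J$ is large, then $\cost_\gamma(F',\rho)\lesssim J^{-\delta/2}$.
\end{claim}

\begin{proof}
Let $R$ range over the numbers $2^kM^{4m}$, $k\geq0$, and write $t=Q/R$. Let $F_R$ be the part of $F$ arising from vectors with $t/2<q\leq t$. Since $\det A\leq M^m$,
\begin{equation}\label{index}
P\geq tR^{3/4}\qquad\text{and}\qquad N\leq M\leq R^{1/(4m)}.
\end{equation}

\emph{Case 1: $t\geq R^{1/(2m)}$.} Here we use the classical simplex argument. Put $r=R^{1/(2m)}/t\leq1$. Each $x\in F_R$ lies within $2N/t\leq2R^{-1/(4m)}r$ of the corresponding point $-p/q$. Consider the vectors $(p,q)$ arising from the points of $F_R$ in a ball of radius $r$. The determinant of any $m+1$ of them is a multiple of $P$, and it is $O(t^{m+1}r^m)=O(tR^{1/2})$. By \eqref{index} it vanishes if $J$ is large. So the points $-p/q$ lie on one affine hyperplane, and
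\[
\mu(F_R\cap\ball)\lesssim R^{-\delta/(4m)}\mu(\ball)
\]
for $\mu$-balls of radius $\min(r,r_0)\asymp r$. By a covering argument the same holds for all larger $\mu$-balls. Since $r=\rho MR^{1+1/(2m)}\leq\rho R^2$, we get $\cost_\gamma(F_R,\rho)\lesssim R^{-\delta/(8m)}$. The sum of these bounds over $R$ is $O(M^{-\delta/2})$.

\emph{Case 2: $t<R^{1/(2m)}$.} We show that $F_R\cap\KK$ is disjoint from $F'$. Let $x\in F_R\cap\KK$ arise from $(p,q)$. Then $|p|\lesssim q+N$, and by \eqref{index},
\[
q^{m+1}\leq tR^{1/2}\leq PR^{-1/4}\leq P/J.
\]

If $q\leq N^2$, then $|p|\leq N^3$ for large $J$, and $|e\cdot(qx+p)|\leq N/M$. Thus $x\in G'_\ell$. The level of this set is less than $j$, because $Q\geq J$.

If $q>N^2$, choose $h$ with $2^{h-1}<|(p,q)|\leq2^h$. Then $2^h\asymp q$ and $2^h>J^{2\sigma}$, and for large $J$ we have $2^{h(m+1)}<P$. By Hadamard's inequality, the vectors of $L$ of length at most $2^h$ span a proper subspace. Hence $(p,q)\in V_h$, and for large $J$,
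\[
\dist((-x,1),V_h)\leq N/q<q^{-1/2}<2^{-h/3}.
\]
Thus $x\in G_h$. Finally $h<j$, because $2^h<P\leq Q$ and $M\geq J$.
\end{proof}

\subsection*{Conclusion}
Let $O_j$ be the union of the auxiliary sets of level $j$ and of the sets $\{x:\lambda(\Lambda(x))<\epsilon\}$ for the tests of level $j$. For each such test, use \eqref{thicken} and split $\{x:\lambda(\Lambda(x))<3\epsilon\}$ into its parts inside and outside $F$. Claim \ref{insideF} applies to the first part. Lemma \ref{mainlemma} applies to the second, by Claim \ref{outsideF}. Since there are $O(1)$ tests of level $j$,
\[
\cost_\gamma\Big(O_j^{(2^{-j})}\setminus\bigcup_{i<j}O_i,\ 2^{-j}\Big)\lesssim\epsilon^\theta+o(1)\qquad(J\to\infty),
\]
uniformly in $j$. Choose $\epsilon$ small and then $J$ large. Lemma \ref{avoid} gives a point $x\in\KK$ with $\lambda(\Lambda(x))\geq\epsilon$ for every test, as required. \qed

\section{Proof of Theorem \ref{matrices}}

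\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Fix an admissible measure $\mu$. We first attach tests to a single triple $(\mathbf w,\DD,Y)$. Put $\tau=\sum r_i=\sum(s_j-w)$. Given $T\geq1$, let $D$ be the least term of $\DD$ which is at least $T^w$. Let $T_0\leq T$ be maximal with $T_0^\tau\in\{1,2,4,\dots\}$, or let $T_0=1$ if $\tau=0$. Put $A=\diag(T_0^{r_i})$, $B=\diag(T_0^{s_j-w})$ and
\[
\Lambda(X)=\big\{\big(A(p+D(X+Y)q),\,B^{-1}q\big):p\in\Z^m,\ q\in\Z^n\big\}.
\]
As $T$ increases we obtain a sequence of tests, whose scale drops by a factor of at least $2^{1/m}$ at each change. So at most $m$ of them have any given level.

Suppose that the maximum in the definition of $c_{\mathbf w,\DD}(X+Y)$ equals $t<1$ for some $T$ and $q$. Then $q\in D\Z^n$ and $|q_j|/D\leq tT^{s_j-w}\leq2tT_0^{s_j-w}$. It follows that $\lambda(\Lambda(X))\lesssim t$ for the corresponding test. Therefore
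\begin{equation}\label{dani}
c_{\mathbf w,\DD}(X+Y)\gtrsim\min\Big(1,\ \inf_\Lambda\lambda(\Lambda(X))\Big).
\end{equation}

For these tests $\Lambda_0\cap\R^m=A\Z^m$ and $\Lambda_0^*\cap\R^n=B\Z^n$. Every subspace $W$ has $\dim W\leq m$ or $\dim W^\perp\leq n$. So by Lemma \ref{large} and its dual, every ball of radius $r_0/D$ has room $\gtrsim M$. Also $\det A=\det B$ implies $|A||B|\leq M^d$, that is, $\rho M^d\geq1/D$. Thus Lemma \ref{mainlemma} applies with $\Omega$ the whole space, $N=M$, $k_0=2d^2+4d+3$ and $\gamma=\theta/k_0$.

Given $0<c\leq1/6$, let $O_j$ be the union of the sets $\{X:\lambda(\Lambda(X))<c\epsilon_k\}$, over all $k$ and all tests of level $j$ attached to $(\mathbf w_k,\DD_k,Y_k)$. By \eqref{thicken} and Lemma \ref{mainlemma},
\[
\cost_\gamma\big(O_j^{(2^{-j})},2^{-j}\big)\lesssim c^\theta\sum_k\epsilon_k^\theta.
\]
For small $c$, Lemma \ref{avoid} gives a point of $\KK$ outside every $O_j$. By \eqref{dani} it belongs to the set in (b). That set is Borel, so it is HAW by Lemma \ref{criterion}.
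\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
Suppose that $\sum\epsilon_k^\eta=\infty$ for some $\eta>0$. Then for infinitely many $h\in\N$, at least $2^{\eta h/2}$ indices $k$ satisfy $\epsilon_k\geq2^{-h}$. For every $k$ take $\DD_k=(2^i)_{i\geq0}$ and the weight $w=0$, $r_i=1/m$, $s_j=1/n$. Write $c(X)$ for the resulting constant. The choice $q=(4^h,0,\dots,0)$ and $T=4^{2nh}$ shows that
\[
c(X)\leq4^{-h}\quad\text{for }X\in\ball(0,4^{-(2n+2)h}).
\]

Let $\KK$ be the product of $mn$ copies of a self-similar Cantor set in $\R$ with two branches of equal ratio. It is the support of an admissible measure. If the ratio is small enough, then $\KK$ can be covered by $O(2^{\eta h/4})$ balls of radius $4^{-(2n+2)h}$. Along a sufficiently sparse sequence of the above values of $h$, we can therefore assign to each of these balls a new index $k$ with $\epsilon_k\geq2^{-h}$, and let $-Y_k$ be its center. The remaining $Y_k$ are arbitrary. Then $\inf_k\epsilon_k^{-1}c(X+Y_k)=0$ for every $X\in\KK$. By Lemma \ref{criterion}, the set in (b) is not HAW.
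\end{proof}

\end{document}
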